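\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,height=240mm,width=162mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dg}{$^{\dagger}$}

\title{Propositional systems, complete Boolean algebras\\
and non-classical Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} Piron's theorem represents every irreducible
propositional system of rank at least 4 on a generalized Hilbert
space. We prove that every complete Boolean algebra, with all its
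suprema and all its automorphisms, can be represented on such a space
too. The space can be taken non-classical, with a countable orthogonal
basis and with a group of symmetries that is transitive on atoms.
Transitivity therefore does not characterize the classical Hilbert
spaces, which answers a question of Aerts and Van Steirteghem. It also
follows that the orthogonal bases of one generalized Hilbert space can
have all infinite cardinalities up to a prescribed bound, and that
Parseval's identity can fail for every Hausdorff group topology on the
scalars. In the positive direction, we weaken the symmetry conditions
of Mayet and of Aerts and Van Steirteghem under which Piron's theorem
does give a classical Hilbert space.
\end{quote}

\section{Introduction}\label{A}

{\bf Description of the problem.} A {\it generalized Hilbert space},
or {\it orthomodular space}, is a vector space $H$ over a (possibly
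skew) field with involution, equipped with an anisotropic Hermitian
form such that $H=A^{\perp\perp}\oplus A^{\perp}$ for every subset
$A$. Its closed subspaces, those with $A=A^{\perp\perp}$, form an
irreducible {\it propositional system} $\C(H)$: a complete, atomistic,
orthomodular lattice with the covering law. By the Representation
Theorem of C.~Piron [1964, 1976], every irreducible propositional
system of rank at least 4 arises in this way. We follow the account of
I.~Stubbe and B.~Van Steirteghem [2007].

The theorem does not say how closely $H$ resembles a Hilbert space.
Call $H$ {\it classical} if $\C(H)$ is ortho-isomorphic to the lattice
of closed subspaces of a real, complex or quaternionic Hilbert space.
M.~Sol\`er [1995] proved that an infinite orthonormal sequence makes
$H$ classical. The first non-classical example of infinite dimension
is due to H.~Keller [1980], and H.~Gross and U.-M.~K\"unzi [1985]
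developed it into a class of complete spaces over valued fields; see
also [Gross, 1990; Holland, 1995, \S1; Harding and Kornell, 2024]. To
our knowledge, all non-classical examples of infinite dimension in the
literature are of this kind. Their orthogonal families are countable,
and their orthogonal expansions converge. One might thus hope to add a
dimension and a topology to the conclusion of Piron's theorem.

One might also hope that enough symmetry makes $H$ classical.
R.~Mayet [1998] showed that it suffices to have an ortho-automorphism
$f$ with $f(a)<a$ for some $a$. D.~Aerts and B.~Van Steirteghem [2000]
showed that, in infinite dimension, it suffices that any atom can be
carried to any other by an ortho-automorphism. Both results require
the automorphisms to fix {\it every} atom below some element of rank
2, and the later conditions of [Vetterlein, 2021; Lindenhovius and
Vetterlein, 2022] also fix a whole subspace. Whether transitivity on
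atoms is enough by itself was asked in [Aerts and Van Steirteghem,
2000, \S5] and again in [Stubbe and Van Steirteghem, 2007, 8.10].

We settle all three points in the negative, by means of a new class of
generalized Hilbert spaces.
\\[2mm]
{\bf Overview of contents.} In section \ref{B} we set up a space $E$
of Keller's kind, on which a countable group acts semilinearly. The
action preserves the topology of the field but not its valuation.

In section \ref{C} we let the same group act on a Baire space
$\Omega$, and consider the equivariant functions from $\Omega$ to $E$.
They inherit the projection theorem from $E$, and a zero-one law turns
their ring of scalars into a field. So they form a generalized Hilbert
space. Its form is an infinite Pfister form, from which we deduce in
section \ref{D} that its symmetries are transitive on atoms.

In section \ref{E} we build $\Omega$ from an arbitrary complete
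Boolean algebra and obtain our main result, the Representation Theorem
\ref{main}. Section \ref{F} draws the consequences for symmetry,
dimension and topology.

Section \ref{G} is independent of the construction. It contains a form
of Piron's theorem with a classical conclusion, which includes the two
criteria above and needs only three fixed atoms at a time. In section
\ref{H} we comment on related work and on what remains open.
\\[2mm]
{\bf Required results.} We call $q(x)=\ip{x,x}$ the {\it length} of
$x$. An {\it orthogonal basis} is a maximal set of pairwise orthogonal
nonzero vectors. Besides Piron's theorem we use two facts about
generalized Hilbert spaces.
\begin{enumerate}
\item[(W)] In dimension at least 3, every ortho-isomorphism
$\C(H_1)\to\C(H_2)$ is induced by a {\it semi-unitary} map: a
bijection $U$, semilinear for an isomorphism $\sigma$ of the fields,
with $\ip{Ux,Uy}=\sigma(\ip{x,y})\lambda$ for a fixed $\lambda\neq0$
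[Stubbe and Van Steirteghem, 2007, sections 4 and 7].
\item[(S)] If $H$ contains an infinite orthogonal sequence of nonzero
vectors of equal length, then $H$ is classical [Sol\`er, 1995;
Holland, 1995, \S1].
\end{enumerate}
Two standard theorems on quadratic forms are stated in section
\ref{D}. Words marked with a ``$\dagger$'' are explained in the
appendix.

\section{Valuations, types, symmetries}\label{B}

Fix a countable commutative field $F$ of characteristic different from
2. Let $\Delta$ be the free abelian group on
$\varepsilon_1,\varepsilon_2,\dots$, ordered so that a nonzero element
has the sign of its last nonzero coefficient. It is the union of the
convex subgroups $\Delta_n$ generated by
$\varepsilon_1,\dots,\varepsilon_n$. We write $\delta>\Delta_n$ when
$\delta$ exceeds every element of $\Delta_n$.

The rational function field $F(t_1,t_2,\dots)$ has a valuation $v$
that sends a nonzero polynomial to the least
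$\sum_jn_j\varepsilon_j$ for which $\prod_jt_j^{n_j}$ occurs in it;
as usual $v(0)=\infty$. Let $k$ be the completion. It is a separable
metrizable topological field, in which the sets
$\{\xi\mid v(\xi)>\Delta_n\}$ form a base of neighbourhoods of $0$. A
countable family in $k$ is summable precisely when it tends to $0$.
The value of the sum is then at least the least value of a term, with
equality if that least value is attained only once.

Let $\Gamma$ be the group of finite subsets of $\{1,2,\dots\}$ under
symmetric difference, written $+$. Let $\Gamma_n$ be the finite
subgroup of subsets of $[n]=\{1,\dots,n\}$. For $S\in\Gamma$ we put
\[
m_S=\prod_{j\in S}t_j\prod_{j\notin S}(1-t_j).
\]
The product converges because $t_j\to0$, and
$v(m_S)=\sum_{j\in S}\varepsilon_j$. These values lie in distinct
cosets of $2\Delta$, and $v(m_S)>\Delta_n$ for $S\notin\Gamma_n$.

\begin{lemma}\label{sigma}
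For $T\in\Gamma$ there is a continuous $F$-automorphism $\sigma_T$ of
$k$ which sends $t_j$ to $1-t_j$ if $j\in T$ and fixes the other
$t_j$. We have $\sigma_S\sigma_T=\sigma_{S+T}$ and
$\sigma_T(m_S)=m_{S+T}$.
\end{lemma}
\begin{proof}
The substitution is an involutive automorphism of $F(t_1,t_2,\dots)$.
Let $T\subseteq[n]$. For a polynomial in $t_{n+1},t_{n+2},\dots$ with
coefficients in $F(t_1,\dots,t_n)$, the value modulo $\Delta_n$
depends only on which coefficients are nonzero. So the substitution
preserves values modulo $\Delta_n$, and hence the condition
$v(\xi)>\Delta_n$. As this holds for all large $n$, it is continuous
and extends to $k$. The formulas follow by continuity.
\end{proof}

\begin{definition}\label{space}
Let $E$ be the $k$-vector space of functions $x\colon\Gamma\to k$ for
which the family $x(S)^2m_S$ tends to $0$, with the symmetric bilinear
form
\[
\ip{x,y}=\sum_{S\in\Gamma}x(S)y(S)m_S.
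\]
The {\bf type} of a nonzero $x\in E$ is the $S$ at which
$v(x(S)^2m_S)$ is least.
\end{definition}

The sum exists because the square of its general term tends to $0$.
The type is unique because the finite values $v(x(S)^2m_S)$ are
distinct modulo $2\Delta$. Consequently
\[
N(x):=v(q(x))=\min_Sv(x(S)^2m_S),
\]
and the form is anisotropic. This formula gives
$N(x+y)\geq\min\{N(x),N(y)\}$ and $2v(\ip{x,y})\geq N(x)+N(y)$. Thus
the sets $\{x\mid N(x)>\Delta_n\}$ define a metrizable vector space
topology on $E$, for which the form and the maps $x\mapsto x(S)$ are
continuous. The functions of finite support are dense, so $E$ is
separable. A Cauchy sequence converges to its coordinatewise limit, so
$E$ is complete. In particular,
\begin{equation}\label{cauchy}
(x_n)\mbox{ converges in }E\quad\mbox{if and only if}\quad
q(x_{n+1}-x_n)\to0.
\end{equation}

The next lemma is the argument by types of [Keller, 1980; Gross and
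K\"unzi, 1985]. Orthogonal projections onto finite-dimensional
subspaces exist by anisotropy.

\begin{lemma}\label{types}
In the space $E$,
\begin{enumerate}
\item orthogonal nonzero vectors have different types, and so their
lengths have different values,
\item if $L_0\subseteq L_1\subseteq\cdots$ are finite-dimensional
subspaces, then the projections $y_n$ of a vector $x$ onto $L_n$
converge to a vector $y$ with $x-y\perp L_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x$ and $y$ both have type $S$, then $x(S)y(S)m_S$ is the only
term of least value in $\ip{x,y}$. So $\ip{x,y}\neq0$.

(ii) We may assume that $x\neq0$. The vectors $d_n=y_{n+1}-y_n$ are
pairwise orthogonal, and $d_n\perp x-d_n$. From
$q(x)=q(d_n)+q(x-d_n)$ and (i) we get $N(d_n)\geq N(x)$. Take any $l$
with $N(x)\in\Delta_l$. By (i), only finitely many $d_n$ have their
type in $\Gamma_l$. Every other nonzero $d_n$ has
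$N(d_n)\notin\Delta_l$, and then $N(d_n)>\Delta_l$ by convexity.
Therefore $q(d_n)\to0$, and $(y_n)$ converges by (\ref{cauchy}). The
orthogonality follows from the continuity of the form.
\end{proof}

The weights $m_S$ were chosen so that $\Gamma$ acts on $E$. Put
\[
(T\cdot x)(S)=\sigma_T(x(S+T)).
\]
By \ref{sigma}, $x\mapsto T\cdot x$ is a $\sigma_T$-linear map from
$E$ to itself, and
\[
\ip{T\cdot x,T\cdot y}
=\sum_S\sigma_T\big(x(S+T)y(S+T)m_{S+T}\big)=\sigma_T(\ip{x,y}).
\]
In particular it is continuous. To exhibit fixed vectors, define
\[
r_j(S)=\begin{cases}(1-2t_j)(1-t_j)&\mbox{if }j\in S,\\
-(1-2t_j)\,t_j&\mbox{if }j\notin S,\end{cases}
\qquad\quad
\beta_j=t_j(1-t_j)(1-2t_j)^2.
\]
For $R\in\Gamma$ let $w_R$ be the pointwise product
$\prod_{j\in R}r_j$. It takes finitely many values, so it lies in $E$.
We write $e$ for $w_\emptyset$, the constant function $1$.

\begin{proposition}\label{walsh}
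The vectors $w_R$ are fixed by $\Gamma$ and form an orthogonal basis
of $E$, with $q(w_R)=\prod_{j\in R}\beta_j$. In particular $q(e)=1$.
\end{proposition}
\begin{proof}
The automorphism $\sigma_T$ interchanges the two values of $r_j$ if
$j\in T$, and fixes them otherwise. So each $r_j$, and hence each
$w_R$, is fixed.

For $A\in\Gamma_n$ we have
\[
\sum_{S\cap[n]=A}m_S=\prod_{j\in A}t_j\prod_{j\in[n]\setminus A}(1-t_j).
\]
Indeed, for $l\geq n$ the terms with $S\in\Gamma_l$ add up to the
right hand side times $\prod_{j>l}(1-t_j)$, and this last product
tends to $1$. It follows that, for $R,R'\in\Gamma_n$, the scalar
$\ip{w_R,w_{R'}}$ is a product with one factor for each $j\in[n]$.
According as $j$ lies in none, one or both of $R$ and $R'$, that
factor is $1$, or
\[
(1-2t_j)\big(t_j(1-t_j)-(1-t_j)t_j\big)=0,
\]
or
\[
(1-2t_j)^2\big(t_j(1-t_j)^2+(1-t_j)t_j^2\big)=\beta_j.
\]
This proves the orthogonality and gives the lengths.

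By counting dimensions, the $w_R$ with $R\in\Gamma_n$ span the
functions that depend only on $S\cap[n]$. For fixed $A$, the indicator
functions of the sets $\{S\mid S\cap[n]=A\}$ converge to that of
$\{A\}$. So a vector orthogonal to all $w_R$ vanishes at every $A$.
\end{proof}

\section{Invariant scalars, invariant vectors}\label{C}

We now let scalars and vectors depend on a parameter.

\begin{definition}\label{ergodic}
An {\bf ergodic space} is a non-empty Baire space\dg\ $\Omega$ on
which $\Gamma$ acts by homeomorphisms, in such a way that for any
non-empty open sets $O,O'$ there is a $T\in\Gamma$ with
$TO\cap O'\neq\emptyset$.
\end{definition}

Fix an ergodic space $\Omega$. Let $M(k)$ and $M(E)$ be the sets of
measurable\dg\ functions from $\Omega$ to $k$ and to $E$, two
functions being identified when they agree almost everywhere\dg. Under
the pointwise operations $M(k)$ is a commutative ring, and $M(E)$ is
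an $M(k)$-module with an anisotropic symmetric bilinear form. Limits
in $M(k)$ and $M(E)$ always mean pointwise limits almost everywhere.
The algebraic operations and the form respect these limits, and
$x_n\to x$ if and only if $q(x_n-x)\to0$.

The group $\Gamma$ acts on both sets by
\[
(T\cdot\xi)(\omega)=\sigma_T(\xi(T\omega)),\qquad
(T\cdot x)(\omega)=T\cdot(x(T\omega)).
\]
These actions respect sums, products and limits, and
$\ip{T\cdot x,T\cdot y}=T\cdot\ip{x,y}$.

\begin{definition}\label{KH}
We write $K\subseteq M(k)$ and $H\subseteq M(E)$ for the sets of
elements fixed by $\Gamma$.
\end{definition}

So $K$ is a ring containing $F$, and $H$ is a $K$-module with a
$K$-valued form. By \ref{walsh}, $H$ contains the $w_R$ as constant
functions, and only $0$ is orthogonal to all of them.

\begin{lemma}\label{field}
With these notations,
\begin{enumerate}
\item $K$ is a field, and a nonzero element of $K$ or $H$ is nonzero
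almost everywhere,
\item orthogonal nonzero vectors of $H$ have different lengths,
\item a sequence in $H$ with $q(x_{n+1}-x_n)\to0$ has a limit in $H$,
\item if $L_0\subseteq L_1\subseteq\cdots$ are finite-dimensional
subspaces of $H$ and only $0\in H$ is orthogonal to all of them, then
the projections of any $x\in H$ onto the $L_n$ converge to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The zero set $Z$ of $\xi\in K$ has the Baire property\dg, and
differs from each $TZ$ by a meagre\dg\ set. Suppose that neither $Z$
nor its complement is meagre. They then agree, up to meagre sets, with
non-empty open sets $O$ and $O'$. Each $TO\cap O'$ is open and meagre,
hence empty, contrary to \ref{ergodic}. So a nonzero $\xi$ is nonzero
almost everywhere. Its pointwise inverse is measurable and fixed by
$\Gamma$. For $x\in H$, apply this to $q(x)$.

(ii) By (i), two such vectors have orthogonal nonzero values almost
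everywhere. Now use \ref{types}~(i).

(iii) The limit exists in $M(E)$ by (\ref{cauchy}). It is fixed
because the action respects limits.

(iv) Choose orthogonal bases of the $L_n$, each extending the previous
one. The projection of $x$ onto $L_n$ is $\sum_u\ip{x,u}q(u)^{-1}u$,
with $u$ running through the basis of $L_n$. At almost every $\omega$
this is the projection of $x(\omega)$ onto the span of the
$u(\omega)$. By \ref{types}~(ii) the projections have a limit $y$,
which lies in $H$, and $x-y$ is orthogonal to every $L_n$. Hence
$y=x$.
\end{proof}

For orthomodularity we must project onto the closure of an arbitrary
subset of $H$. Such a set cannot simply be evaluated at a point, since
each of its members is defined only up to a meagre set. The
separability of $E$ allows us to replace it by a sequence in $M(E)$.

\begin{lemma}\label{project}
For any $A\subseteq M(E)$ and $x\in M(E)$ there is a unique
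$y\in M(E)$ such that
\begin{enumerate}
\item[(a)] $x-y\perp A$,
\item[(b)] $y\perp z$ for every $z\in M(E)$ with $z\perp A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference of two solutions is orthogonal to $A$ by (a). It is
then orthogonal to itself by (b), so it is zero.

For existence, let $W_1,W_2,\dots$ be a base for the topology of $E$.
For each $n$, use Zorn's lemma to choose a maximal disjoint family
$\U_n$ of non-empty open sets $O\subseteq\Omega$ with the following
property: some $f_O\in A$ takes its values in $W_n$ almost everywhere
on $O$. Define $u_n$ to be $f_O$ on each $O\in\U_n$, and $0$ outside
$\bigcup\U_n$. By gluing\dg, $u_n$ is measurable, takes its values in
$W_n$ almost everywhere on $\bigcup\U_n$, and is orthogonal to every
$z\in M(E)$ with $z\perp A$.

Let $f\in A$. The set $f^{-1}(W_n)$ agrees with an open set up to a
meagre set. That open set lies in the closure of $\bigcup\U_n$, for
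otherwise the part outside the closure could be added to $\U_n$. Since
the boundary of an open set is nowhere dense, $f(\omega)\in W_n$
implies $u_n(\omega)\in W_n$ for almost every $\omega$. There are only
countably many $n$, so
\begin{equation}\label{closure}
f(\omega)\mbox{ lies in the closure of }\{u_n(\omega)\mid n\geq1\}
\mbox{ for almost every }\omega.
\end{equation}

Let $y_n(\omega)$ be the projection of $x(\omega)$ onto the span of
$u_1(\omega),\dots,u_n(\omega)$. With the convention $0^{-1}=0$, the
Gram--Schmidt formulas express it as a Borel function of
$x(\omega),u_1(\omega),\dots,u_n(\omega)$. So $y_n$ is measurable. By
\ref{types}~(ii) the $y_n$ converge to some $y\in M(E)$ with
$x-y\perp u_n$ for all $n$. Now (a) follows from (\ref{closure}) and
the continuity of the form. If $z\perp A$, then $z$ is orthogonal to
every $u_n$, hence to every $y_n$, and hence to $y$. This is (b).
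\end{proof}

\begin{theorem}\label{ghs}
For every ergodic space, $H$ is a non-classical generalized Hilbert
space over $K$ (with the identity as involution), and the $w_R$ form a
countably infinite orthogonal basis of $H$.
\end{theorem}
\begin{proof}
Let $A\subseteq H$ and $x\in H$, and take $y$ as in \ref{project}.
Each $T\in\Gamma$ permutes $M(E)$, preserves orthogonality, and fixes
$x$ and the elements of $A$. So $T\cdot y$ also satisfies (a) and (b),
and uniqueness gives $y\in H$. With orthogonals taken in $H$, (a) says
that $x-y\in A^\perp$ and (b) implies that $y\in A^{\perp\perp}$. Thus
$H=A^{\perp\perp}\oplus A^\perp$.

We saw after \ref{KH} that the $w_R$ form an orthogonal basis. If $H$
were classical, (W) would carry two orthonormal vectors of a Hilbert
space to orthogonal nonzero vectors of equal length in $H$. This is
excluded by \ref{field}~(ii).
\end{proof}

\section{Pfister forms, similitudes}\label{D}

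We keep $K$ and $H$ as above. For $c\in K$, a {\bf $c$-similitude} is
a linear map $g$ with $\ip{gx,gy}=c\ip{x,y}$ for all $x,y$ in its
domain. By anisotropy, the only $0$-similitudes are the zero maps.

We need two theorems on non-degenerate symmetric bilinear spaces $V$
of finite dimension, over a commutative field of characteristic
different from 2. {\it Witt's theorem} says that an isometry between
subspaces of $V$ extends to an isometry of $V$ [Artin, 1957, Theorem
3.9]. {\it Pfister's theorem} says that, if the form of $V$ is a
tensor product of binary forms $\mathrm{diag}(1,\beta_j)$, then $V$
has a $c$-similitude onto itself for every nonzero length $c$ of a
vector of $V$ [Lam, 2005, X.1.8].

Let $H_n$ be the $K$-span of the $w_R$ with $R\in\Gamma_n$. By
\ref{walsh} its form is
$\bigotimes_{j\leq n}\mathrm{diag}(1,\beta_j)$.

\begin{lemma}\label{extend}
If $c$ is the length of a vector of $H_n$, then every $c$-similitude
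from a subspace of $H_n$ into $H_n$ extends to a $c$-similitude
$H_n\to H_n$.
\end{lemma}
\begin{proof}
For $c=0$, extend by zero. Otherwise let $g$ be the given map, and let
$h$ be a $c$-similitude of $H_n$ provided by Pfister's theorem. Then
$h^{-1}g$ is an isometry. Extend it by Witt's theorem and compose with
$h$.
\end{proof}

The point is now to choose these similitudes so that they converge.

\begin{proposition}\label{transitive}
For every nonzero $x\in H$ there is a bijective $q(x)$-similitude
$g\colon H\to H$ with $g(e)=x$. Hence the ortho-automorphisms of
$\C(H)$ act transitively on its atoms.
\end{proposition}
\begin{proof}
Let $x_n$ be the projection of $x$ onto $H_n$, and put $c_n=q(x_n)$
and $c=q(x)$. By \ref{field}~(iv), $x_n\to x$ and $c_n\to c$. The
linear map $s_n\colon w_R\mapsto w_{R\cup\{n+1\}}$ is a
$\beta_{n+1}$-similitude from $H_n$ onto the orthogonal complement of
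$H_n$ in $H_{n+1}$. So there is a $z_n\in H_n$ with
\[
x_{n+1}=x_n+s_n(z_n),\qquad c_{n+1}=c_n+\beta_{n+1}q(z_n).
\]
Since $q(e)=1$, \ref{extend} gives a $q(z_n)$-similitude
$h_n\colon H_n\to H_n$ with $h_n(e)=z_n$.

We construct $c_n$-similitudes $g_n\colon H_n\to H_n$ with
$g_n(e)=x_n$. On $H_0=Ke$ there is only one choice. Given $g_n$, the
map $g_n+s_nh_n\colon H_n\to H_{n+1}$ is a $c_{n+1}$-similitude,
because its two summands have orthogonal images. It sends $e$ to
$x_{n+1}$, and we let $g_{n+1}$ be an extension of it as in
\ref{extend}.

For $u\in H_l$ and $n\geq l$ we have
\[
q(g_{n+1}u-g_nu)=q(s_nh_nu)=(c_{n+1}-c_n)\,q(u)\to0.
\]
By \ref{field}~(iii), $gu=\lim_ng_nu$ defines a $c$-similitude from
$\bigcup_lH_l$ to $H$, with $g(e)=x$. If $u\in H$ has projections
$u_n$ onto the $H_n$, then
$q(gu_{n+1}-gu_n)=c\,q(u_{n+1}-u_n)\to0$. So $gu=\lim_ngu_n$ extends
$g$ to a $c$-similitude $H\to H$, which is injective because $c\neq0$.

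It remains to prove that $g$ is surjective. Suppose that $z\in H$ is
orthogonal to every $g(H_n)$, and hence to $g(H)$. Then $z$ is
orthogonal to $c^{-1}g(g(z))$, which has the same length as $z$. By
\ref{field}~(ii), $z=0$. We may therefore apply \ref{field}~(iv) to
the subspaces $g(H_n)$: any $y\in H$ is the limit of a sequence $gu_n$
with $u_n\in H_n$. As
$q(u_{n+1}-u_n)=c^{-1}q(gu_{n+1}-gu_n)\to0$, the $u_n$ have a limit
$u\in H$. Finally $q(gu-gu_n)=c\,q(u-u_n)\to0$, so $gu=y$.

The bijection $g$ preserves and reflects orthogonality, so it induces
an ortho-automorphism of $\C(H)$ that sends $Ke$ to $Kx$.
\end{proof}

\section{The Representation Theorem for complete Boolean
algebras}\label{E}

So far the ergodic space was arbitrary. Now let $B$ be a complete
Boolean algebra with $0\neq1$. Let $Y$ be its Stone space\dg, and let
$Y_a$ be the clopen set corresponding to $a\in B$. We take
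\[
\Omega=Y^\Gamma,\qquad (T\omega)(S)=\omega(S+T).
\]
This space is compact Hausdorff, hence Baire. Two non-empty basic open
sets $O,O'$ restrict only finitely many coordinates. Since $\Gamma$ is
infinite, there is a $T$ for which $TO$ and $O'$ restrict disjoint
sets of coordinates, and then they meet. So $\Omega$ is ergodic, and
we have the corresponding $K$ and $H$.

A point $\omega$ labels each coordinate $S$ of $E$ with a point of
$Y$. For $a\in B$ and $x\in M(E)$ we retain the coordinates whose
label lies in $Y_a$:
\[
(P_ax)(\omega)(S)=\begin{cases}
x(\omega)(S)&\mbox{if }\omega(S)\in Y_a,\\
0&\mbox{otherwise.}\end{cases}
\]
The function $P_ax$ takes its values in $E$. It is measurable, being
the limit of its truncations to the finite sets $\Gamma_n$.

\begin{lemma}\label{embed}
Each $P_a$ maps $H$ into itself, and $J(a)=P_a(H)$ defines an
injective map $J\colon B\to\C(H)$ that preserves complements and
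arbitrary suprema and infima.
\end{lemma}
\begin{proof}
We have $(T\cdot x)(\omega)(S)=\sigma_T\big(x(T\omega)(S+T)\big)$ and
$(T\omega)(S+T)=\omega(S)$. So $P_a$ commutes with the action of
$\Gamma$, and restricts to $H$. There it is linear, idempotent and
self-adjoint, with $P_aP_b=P_{a\wedge b}$ and $P_{\neg a}=1-P_a$.
Hence $J$ preserves order and $J(a)^\perp=\ker P_a=J(\neg a)$. In
particular $J(a)$ is closed.

If $a\neq0$, then $P_ae$ is nonzero on the non-empty open set
$\{\omega\mid\omega(\emptyset)\in Y_a\}$, so $J(a)\neq0$. If
$a\not\leq b$, then $J(a\wedge\neg b)$ is thus a nonzero subspace of
$J(a)$ orthogonal to $J(b)$. This proves injectivity.

Let $a=\bigvee_ia_i$. To see that $J(a)=\bigvee_iJ(a_i)$, it suffices
to show that $P_az=0$ whenever $z\in H$ satisfies $P_{a_i}z=0$ for all
$i$. Fix $S\in\Gamma$, and choose an open set $O$ that agrees with
$\{\omega\mid z(\omega)(S)\neq0\}$ up to a meagre set. For each $i$
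the set $\{\omega\in O\mid\omega(S)\in Y_{a_i}\}$ is open and meagre,
hence empty. So the open set $\{\omega(S)\mid\omega\in O\}$ misses
$\bigcup_iY_{a_i}$. That union is dense in $Y_a$, so the open set
misses $Y_a$ too. Therefore $(P_az)(\omega)(S)=0$ almost everywhere.
As $\Gamma$ is countable, $P_az=0$. Infima are preserved by
complementation.
\end{proof}

\begin{lemma}\label{auto}
There is a group homomorphism $\alpha\mapsto U_\alpha$ from the
automorphisms of $B$ to the semi-unitary maps of $H$, such that
$U_\alpha(J(a))=J(\alpha(a))$ and $U_\alpha w_R=w_R$ for all $a$ and
$R$.
\end{lemma}
\begin{proof}
An automorphism $\alpha$ induces a homeomorphism of $Y$ that maps each
$Y_a$ onto $Y_{\alpha(a)}$. Applying it in every coordinate gives a
homeomorphism $\hat\alpha$ of $\Omega$ which commutes with $\Gamma$.
So $\xi\mapsto\xi\circ\hat\alpha^{-1}$ is an automorphism of $K$, and
$U_\alpha x=x\circ\hat\alpha^{-1}$ is a bijection of $H$ which is
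semilinear for it and satisfies
$\ip{U_\alpha x,U_\alpha y}=\ip{x,y}\circ\hat\alpha^{-1}$. The
definitions give $U_{\alpha\alpha'}=U_\alpha U_{\alpha'}$ and
$U_\alpha P_a=P_{\alpha(a)}U_\alpha$, and constant functions are
fixed.
\end{proof}

Combining \ref{ghs}, \ref{transitive}, \ref{embed} and \ref{auto}, we
obtain our main result.

\begin{theorem}[Representation Theorem]\label{main}
Let $B$ be a complete Boolean algebra with $0\neq1$, and $F$ a
countable commutative field of characteristic different from $2$.
There is a non-classical generalized Hilbert space $H$, over a
commutative extension of $F$, such that
\begin{enumerate}
\item $H$ has a countably infinite orthogonal basis,
\item the ortho-automorphisms of $\C(H)$ act transitively on its
atoms,
\item $B$ embeds in $\C(H)$, with complements and all suprema and
infima preserved,
\item the action of the automorphism group of $B$ extends to an action
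on $\C(H)$ by ortho-automorphisms.
\end{enumerate}
\end{theorem}

\section{Symmetry, dimension, topology}\label{F}

Part (ii) of \ref{main} already answers the question on transitivity.
The answer stays negative if we add Mayet's shift and require it to
fix a great many atoms.

\begin{corollary}\label{shift}
There is a non-classical generalized Hilbert space $H$ of infinite
dimension whose ortho-automorphisms are transitive on atoms, and which
has an ortho-automorphism $f$ such that
\begin{enumerate}
\item $f(a)<a$ for some $a\in\C(H)$,
\item $f$ fixes the atoms spanned by the vectors of an orthogonal
basis, and infinitely many atoms below the join of any two of these.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $F=\mathbb{Q}$, and let $B$ be the power set of $\mathbb{Z}$. Let
$f$ be induced by $U_\alpha$, where $\alpha$ is translation by $1$,
and put $a=J(\{0,1,2,\dots\})$. Then (i) holds by \ref{embed} and
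\ref{auto}. For (ii), note that $U_\alpha$ fixes every rational linear
combination of the $w_R$.
\end{proof}

Next we show that the space in Piron's theorem need not have an
orthogonal dimension.

\begin{corollary}\label{dimension}
For every infinite cardinal $\kappa$ there is a non-classical
generalized Hilbert space that has an orthogonal basis of cardinality
$\nu$ for each infinite $\nu\leq\kappa$.
\end{corollary}
\begin{proof}
Let $B$ be the power set of $\kappa$, and partition $\kappa$ into
non-empty sets $a_i$, $i<\nu$. For each $i$, the Gram--Schmidt process
turns $\{P_{a_i}w_R\mid R\in\Gamma\}$ into a countable orthogonal set
of nonzero vectors in $J(a_i)$ with the same span. This set is
non-empty because $P_{a_i}e\neq0$. The union of these sets is
orthogonal and has cardinality $\nu$.

If $z$ is orthogonal to the union, then each $P_{a_i}z$ is orthogonal
to all $w_R$, and so is zero. Hence $z$ is orthogonal to
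$\bigvee_iJ(a_i)=H$, and $z=0$.
\end{proof}

Call a sequence $(x_n)$ of pairwise orthogonal vectors an {\bf
expansion} of $x$ if $x\in\{x_n\mid n\geq1\}^{\perp\perp}$ and
$x-x_n\perp x_n$ for all $n$. In a Hilbert space, and in Keller's
space, every expansion satisfies {\bf Parseval's identity}
$q(x)=\sum_nq(x_n)$ for the topology of the field. The following proof
adapts the familiar argument that the regular open sets of the real
line carry no countably additive probability measure.

\begin{corollary}\label{parseval}
There is a generalized Hilbert space, over a field $K$, such that no
Hausdorff group topology on $(K,+)$ makes Parseval's identity true for
all expansions.
\end{corollary}
\begin{proof}
Let $B$ be the algebra of regular open subsets of $\mathbb{R}$, and
put $\mu(a)=q(P_ae)$, so that $\mu(1)=1$.

Let $(b_n)$ be a disjoint sequence in $B$ with supremum $b$. The set
$Y_b\setminus\bigcup_nY_{b_n}$ is nowhere dense, so almost every
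$\omega$ has no coordinate in it. For such an $\omega$ and any $l$,
the function $(P_be-\sum_{i\leq n}P_{b_i}e)(\omega)$ takes only the
values $0$ and $1$, and vanishes on $\Gamma_l$ once $n$ is large. Thus
$\sum_{i\leq n}P_{b_i}e\to P_be$ almost everywhere, and it follows
that $(P_{b_n}e)$ is an expansion of $P_be$.

Suppose that a topology as in the statement exists. In that topology
we then have
\begin{equation}\label{additive}
\mu\Big(\bigvee_nb_n\Big)=\sum_n\mu(b_n)
\quad\mbox{for every disjoint sequence }(b_n).
\end{equation}
Choose a closed neighbourhood $V_0$ of $0$ with $1\notin V_0$, and
neighbourhoods $V_n$ of $0$ with $V_n+V_n\subseteq V_{n-1}$. Let
$d_1,d_2,\dots$ list the non-empty open intervals with rational
endpoints.

For each $n$ there is a nonzero $a_n\leq d_n$ such that
$\mu(b)\in V_n$ for all $b\leq a_n$. Otherwise we could take
infinitely many disjoint subintervals of $d_n$ and find below each of
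them an element $b$ with $\mu(b)\notin V_n$. The terms of the
corresponding series (\ref{additive}) would not tend to $0$.

The supremum of the $a_n$ meets every $d_n$, so it is $1$. Put
$b_n=a_n\wedge\neg\bigvee_{i<n}a_i$. By (\ref{additive}),
$1=\sum_n\mu(b_n)$. But the partial sums lie in
$V_1+\dots+V_n\subseteq V_0$, and $V_0$ is closed. This is a
contradiction.
\end{proof}

\section{Classical Hilbert spaces again}\label{G}

The symmetries of section \ref{D} rescale lengths, and those of
\ref{auto} move them by an automorphism of the field. Mayet [1998]
excludes both effects by fixing all atoms of a plane. We observe that
Sol\`er's theorem needs control over only one length, and that three
atoms provide it. In this section the field may be skew and the
involution is arbitrary. ``Three atoms'' need not be distinct.

\begin{lemma}\label{three}
Let $H$ be a generalized Hilbert space of dimension at least $3$ over
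$K$, let $b\in\C(H)$ have rank $2$, and let $x\in H$ be nonzero. There
are three atoms below $b$ such that every ortho-automorphism fixing
them maps $Kx$ to an atom containing a vector of length $q(x)$.
\end{lemma}
\begin{proof}
Let $e_0,e_1$ be an orthogonal basis of $b$, and put
$\gamma=q(x)q(e_0)^{-1}$. We take the atoms $Ke_0$, $K(e_0+e_1)$ and
$K(e_0+\gamma e_1)$. Let an ortho-automorphism fix them, and let $U$,
$\sigma$ and $\lambda$ be as in (W). A nonzero scalar multiple of a
semi-unitary map is again semi-unitary, so we may assume that
$Ue_0=e_0$.

The first two atoms span $b$, so $b$ is fixed, and so is
$Ke_1=b\cap e_0^\perp$. From $e_0+Ue_1\in K(e_0+e_1)$ we then get
$Ue_1=e_1$. From $e_0+\sigma(\gamma)e_1\in K(e_0+\gamma e_1)$ we get
$\sigma(\gamma)=\gamma$. Therefore
\[
q(Ux)=\sigma(\gamma)\,\sigma(q(e_0))\lambda=\gamma\,q(Ue_0)
=\gamma\,q(e_0)=q(x).\qedhere
\]
\end{proof}

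\begin{definition}\label{congruent}
Two atoms $p,p'$ of a propositional system are {\bf congruent} if
there is an element $b$ of rank 2 such that any three atoms below $b$
are fixed by some ortho-automorphism that maps $p$ to $p'$.
\end{definition}

The automorphism may depend on the three atoms.

\begin{theorem}\label{classical}
For an irreducible propositional system $C$, the following conditions
are equivalent:
\begin{enumerate}
\item $C$ is ortho-isomorphic to the lattice of closed subspaces of an
infinite-dimensional real, complex or quaternionic Hilbert space,
\item some atom is congruent to each of infinitely many pairwise
orthogonal atoms,
\item there are an ortho-automorphism $f$, an element $a$ with
$f(a)<a$, and an element $b$ of rank $2$ such that every atom below
$b$ has a finite orbit under $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Any atom $p$ is carried to any atom $p'$ by a unitary map
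that is the identity on $(p\vee p')^\perp$, which gives (ii). For
(iii), take a bilateral shift on an orthonormal family orthogonal to a
plane $b$, extended by the identity on the orthogonal complement of
that family.

Assume (ii). Then $C$ has infinite rank, and by Piron's theorem we may
take $C=\C(H)$. Let $Kx$ be the given atom. By \ref{three}, every atom
congruent to it contains a vector of length $q(x)$. Now (S) gives (i).

Assume (iii). By orthomodularity there is an atom
$p\leq a\wedge f(a)^\perp$. For $0\leq m<n$ we have
$f^m(p)\leq f^{m+1}(a)^\perp$ and $f^n(p)\leq f^{m+1}(a)$, so the
atoms $f^n(p)$ are pairwise orthogonal. Again we may take $C=\C(H)$
and $p=Kx$. Some power $f^l$ with $l\geq1$ fixes the three atoms of
\ref{three}. Each $f^{ln}(p)$ then contains a vector of length $q(x)$,
and (S) gives (i).
\end{proof}

The criterion of [Aerts and Van Steirteghem, 2000] is a special case
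of (ii), and that of [Mayet, 1998] is a special case of (iii). By
\ref{shift}, we can neither omit the fixed atoms from \ref{congruent},
nor replace ``every atom'' by ``infinitely many atoms'' in (iii).

\section{Comments and questions}\label{H}

\begin{note}
{\bf Related constructions.} Passing from $E$ to $M(E)$ is a
non-archimedean analogue of forming a module in the sense of
I.~Kaplansky [1953]. For such modules over commutative AW*-algebras,
M.~Ozawa [1985] showed that bases can have different cardinalities.
There the scalars have many idempotents, whereas in \ref{dimension}
they form a field. Actions of countable groups modulo meagre sets are
the subject of [Sullivan, Weiss and Wright, 1986]. Completed Clifford
algebras, whose forms are also infinite tensor products of binary
forms, occur in [Gross and K\"unzi, 1985]. The step that we believe to
be new is to let a group act on Keller's field and on a Baire space at
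once, and to take invariants.
\end{note}

\begin{note}
{\bf The role of the parameter.} A single point is an ergodic space.
In that case $H$ consists of the fixed vectors of $E$, and is a
complete space over a valued field. So \ref{transitive} gives a
counterexample to the question on transitivity even among spaces of
Keller's kind. The larger parameter spaces are what produce
\ref{dimension} and \ref{parseval}.
\end{note}

\begin{note}
{\bf Atomless subalgebras.} J.~Harding and A.~Kornell [2024] proved
that every complete subalgebra of Keller's lattice is atomic, in
contrast with the lattice of an infinite-dimensional Hilbert space.
Taking $B$ atomless in \ref{main} shows that this property does not
separate the non-classical spaces from the classical ones.
\end{note}

\begin{note}
{\bf Open questions.} We have not classified the generalized Hilbert
spaces, and our construction as it stands excludes characteristic 2.
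We do not know whether \ref{classical} remains true with one or two
atoms instead of three in \ref{congruent}. Nor do we know whether the
ortho-automorphisms of a non-classical space of infinite dimension can
be transitive on pairs of orthogonal atoms.
\end{note}

\section{Appendix: notions from topology}

A subset of a topological space $\Omega$ is {\bf meagre} if it is a
countable union of nowhere dense sets, and {\bf almost everywhere}
means outside a meagre set. In a {\bf Baire space} no non-empty open
set is meagre; compact Hausdorff spaces are examples. A set has the
{\bf Baire property} if it differs from an open set by a meagre set.
Such sets form a $\sigma$-algebra [Kechris, 1995, \S8].

A function from $\Omega$ to a separable metrizable space is {\bf
measurable} if the inverse images of open sets have the Baire
property. As for any $\sigma$-algebra, a Borel function of finitely
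many measurable functions is measurable, and so is the pointwise limit
of a sequence of measurable functions. Changing a function on a meagre
set does not affect its measurability.

By {\bf gluing} we mean the following. Let $(O_i)$ be a disjoint
family of open sets, of any cardinality. If each $Z_i\subseteq O_i$ is
nowhere dense, then so is $\bigcup_iZ_i$: a non-empty open set either
misses all $O_i$, or contains a non-empty open subset of some
$O_i\setminus Z_i$. Hence a union of meagre subsets of the $O_i$, one
for each $i$, is meagre. So a statement that holds almost everywhere
on each $O_i$ holds almost everywhere on their union. Likewise, a
function that is measurable on each $O_i$ and constant outside their
union is measurable.

The {\bf Stone space} $Y$ of a Boolean algebra $B$ is the compact
Hausdorff space of its ultrafilters. The sets
$Y_a=\{y\in Y\mid a\in y\}$ form a base of clopen sets, and
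$a\mapsto Y_a$ is an injective Boolean homomorphism. If
$a=\bigvee_ia_i$ in $B$, then $\bigcup_iY_{a_i}$ is dense in $Y_a$.

\end{document}
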